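# Spectral reduction along a fluid particle: a convergent statistical description of turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spectral reduction of the two-dimensional Navier–Stokes equation is constructed and proved to converge, uniformly in scale and in Reynolds number. Logarithmically spaced modes are coupled through smooth windows in the frame of a fluid particle. Over any fixed time, and for every $\kappa>0$, $O(\varepsilon^{-2-\kappa}\log{\rm Re})$ modes give the shell spectra and higher moments of homogeneous ensembles down to the viscous scale, with error $\varepsilon$ relative to a bound on the amplitude of each shell. Structure functions converge as well. The nonlinearity conserves energy and enstrophy, and a Liouville theorem yields the correct equipartition spectrum without rescaling time. For the underlying pathwise estimate, the number of modes is optimal up to $\kappa$.

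---

A direct simulation of two-dimensional turbulence needs a number of Fourier modes proportional to the Reynolds number, although the spectra extracted from it vary slowly with the logarithm of the scale. It is natural to ask whether a fixed number of modes per octave would suffice. Bowman, Shadwick, and Morrison [1] proposed such a model, *spectral reduction*, in which one amplitude stands for a whole bin of wave vectors. It agreed well with their simulations, but its convergence was argued only heuristically. Here we modify the model and prove convergence of its statistics, with a number of modes per octave that is independent of the Reynolds number.

Other sparse models include reduced wave-vector sets [2], logarithmic lattices [3], and recent hybrids of regular and logarithmic grids [4]. To our knowledge, none has an error bound relative to the Navier–Stokes equation that is uniform over the inertial range. The usual convergence theorems [5] concern full grids. Equilibrium is a second difficulty. On nonuniform bins, spectral reduction was found to need a bin-dependent rescaling of time, which makes it stiff [6], and its pseudospectral version obtains equipartition with equal bins [7]. Tree models have the right equilibrium [8], but their size grows like that of a full simulation.

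Our construction keeps the antisymmetric triad structure of Ref. [1]. It borrows the particle frame of Belinicher and L'vov [9], and it is related to wave-packet and nested-box methods [10,11]. The proof uses Littlewood–Paley estimates [12], Bony's two-microlocal weights [13], Tao's frequency envelopes [14], and Vishik's logarithmic estimate [15].

We consider flow on the torus $\mathbb R^2/2\pi\mathbb Z^2$, with
$$
\partial_t\omega+u[\omega]\cdot\nabla\omega=\nu\nabla^2\omega-\mu\omega+f,\qquad u[\omega]=\nabla^\perp\nabla^{-2}\omega. \tag{1}
$$
Here $\nu,\mu\ge0$, $\nabla^\perp=(-\partial_2,\partial_1)$, and $\omega$ and $f$ have zero mean. We write $\langle\cdot\rangle$ for the spatial mean and take $L^p$ norms with respect to it. The coefficient of $e_k=e^{ik\cdot x}$ in a function $g$ is $g_k$, and $|x|$ is the distance to the origin.

Let $X(t)$ be the fluid particle that starts at the origin. The field $\omega^X(x,t)=\omega(X(t)+x,t)$ obeys Eq. (1) with force $f(X+\cdot)$ and with $u$ replaced by $v$, where
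$$v[g]=u[g]-u[g](0).$$
If the random pair $(\omega_0,f)$ is statistically homogeneous, then $\omega^X(\cdot,t)$ has the same law as $\omega(\cdot,t)$ [16]. Indeed, homogeneity allows the starting point to be averaged over the torus, and incompressible flow keeps a uniformly distributed point uniform. One-time statistics can therefore be read off near a single particle. This suggests resolving eddies of size $r$ only within a fixed multiple of $r$ from it.

Choose a smooth radial nonincreasing function $\varphi$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Let $\Lambda_{\le j}$ be the filter with symbol $\varphi(k/2^j)$. The shell filters $\Lambda_j=\Lambda_{\le j}-\Lambda_{\le j-1}$, $j\ge0$, have symbols $\lambda_j\ge0$.

Fix a smallest length $\ell\in(0,1]$ with $\nu\le\ell^2$, and an integer $\sigma\ge4$. Accuracy is controlled by a large number $m=1/\varepsilon$. Put
$$M=m^{(\sigma+2)/(\sigma-3)},$$
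let $h$ be the largest power of $2$ with $h\le M^{-1-3/\sigma}$, and define $J$ by $M\le2^J\ell<2M$. On $\mathcal D=\{k\in\mathbb Z^2:0<|k|<2^{J+1}\}$ define
$$
\Delta_K=\sum_j\lambda_j(K)\,q_j^2\,\mathbf 1(K\in q_j\mathbb Z^2),\qquad q_j=\max(1,h2^j). \tag{2}
$$
The retained modes, or *nodes*, are those with $\Delta_K>0$. The weight $\Delta_K$ plays the role of the bin area. Each shell contributes $O(\min(4^j,h^{-2}))$ nodes, so their total number is
$$
O\big(h^{-2}\log(2/\ell)\big)=O\big(\varepsilon^{-2-\kappa}\log(2/\ell)\big), \tag{3}
$$
where $\kappa\to0$ as $\sigma\to\infty$.

Let $\mathcal V$ be the space of real fields spanned by the nodes, with inner product $(a,b)_\Delta=\sum_Ka_Kb_{-K}/\Delta_K$. The sampling operator $\Pi g=\sum_K\Delta_Kg_Ke_K$ commutes with Fourier multipliers, and $(a,\Pi g)_\Delta=\langle ag\rangle$ for $a\in\mathcal V$.

Each shell is given a window about $M$ wavelengths wide. Let $b_j$ be proportional to $\sum_p\varphi(2\sigma Mp/2^j)e_p$, with $b_j(0)=1$, and set
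$$
\chi_j=1-(1-b_j)^\sigma\quad(j\le J),\qquad\chi_j=0\quad(j>J),\qquad W=\sum_j\chi_j\Lambda_j. \tag{4}
$$
The spectrum of $\chi_j$ lies in $|p|\le2^j/M$. For $j\le J$ we have $\chi_j(0)=1$ and $\nabla\chi_j(0)=0$. We write $W_m$ for the narrower operator obtained by replacing $M$ with $m$, also in the definition of $J$.

The windows misrepresent a uniform translation by the antisymmetric form
$$s(a,c)=(a,\nabla c)_\Delta-\langle Wa\,\nabla Wc\rangle.$$
We split it into shells, $s_j(a,c)=\frac12[s(\Lambda_ja,c)+s(a,\Lambda_jc)]$, and write $U_j(b)=\nabla^\perp\Lambda_{\le\min(j,J)}b\,(0)$. The triad interaction on $\mathcal V$ is
$$
\mathcal T(a,b,c)=\langle Wa\,\nabla^\perp Wb\cdot\nabla Wc\rangle+\sum_j\big[U_j(b)\cdot s_j(a,c)+U_j(c)\cdot s_j(b,a)+U_j(a)\cdot s_j(c,b)\big]. \tag{5}
$$
This form is totally antisymmetric. The added sum makes the sweeping of each shell by larger eddies diagonal, so that it can cancel against the motion of the frame.

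The reduced vorticity is $\omega^R=\sum_K\Delta_K\Omega_Ke_K$, with stream function $\psi^R=\nabla^{-2}\omega^R$. Setting $A_{KPQ}=-\mathcal T(e_{-K},e_{-P},e_{-Q})$, we evolve
$$
\big(\partial_t+\nu|K|^2+\mu-iK\cdot U\big)\Omega_K=\sum_{P,Q}\Delta_P\Delta_Q\frac{A_{KPQ}}{|Q|^2}\,\Omega_P^*\Omega_Q^*+f^R_K. \tag{6}
$$
Here $U=U_J(\psi^R)$, $\dot Y=U$, $Y(0)=0$, $f^R=W_mf(Y+\cdot)$, and $\Omega_K(0)=(W_m\omega_0)_K$. Apart from the phase rotation $iK\cdot U$, Eq. (6) has the form of the reduced equation of Ref. [1], with new coefficients. It is equivalent to
$$
\big(a,(\partial_t-\nu\nabla^2+\mu-U\cdot\nabla)\omega^R\big)_\Delta=-\mathcal T(a,\psi^R,\omega^R)+\langle af^R\rangle,\qquad a\in\mathcal V.
$$
Taking $a=\omega^R$ and $a=\psi^R$ shows that the nonlinear terms conserve
$$Z=\tfrac12\sum_K\Delta_K|\Omega_K|^2,\qquad E=\tfrac12\sum_K\Delta_K|\Omega_K|^2/|K|^2.$$
In particular, solutions exist for all time.

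To state the accuracy of Eq. (6), fix $\gamma\in(0,1)$ and call a positive sequence an *envelope* if
$$
2^{-\gamma}c_j\le c_{j+1}\le c_j,\qquad\sum_jc_j\le1.
$$
The envelope will bound the vorticity in shell $j$. The second condition sets the unit of time by a bound on the initial strain. In these units $\ell=\sqrt\nu$ gives ${\rm Re}=\ell^{-2}$. The choice $c_j\propto2^{-\alpha j}$, $0<\alpha<1$, corresponds to a spectrum $k^{-3-2\alpha}$, as in the enstrophy cascade with friction [17]. Envelopes that are flat or logarithmically decreasing up to the dissipation range, as in Kraichnan's cascade [18], are also allowed.

Distance from the particle, in wavelengths, is measured by
$$
\rho_j(x)=\Big[1+4^j\Big(4\sin^2\tfrac{x_1}2+4\sin^2\tfrac{x_2}2+\ell^2\Big)\Big]^{1/2},
$$
which is comparable to $1+2^j(|x|+\ell)$.

**Theorem.** *For every $T>0$ there are constants $C$ and $m_0$, depending only on $T,\gamma,\sigma,\varphi$, with the following property. Let $\omega_0$ and $f$ be smooth, with $\|\Lambda_j\omega_0\|_\infty\le c_j$ and $\|\nabla\Lambda_jf\|_\infty\le c_j$ for some envelope. If $1/\varepsilon\ge m_0$, then for all $j$, all $x$, and $0\le t\le T$,*
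$$
|\Lambda_j(\omega^R-\omega^X)(x)|\le C\varepsilon\,c_j\,\rho_j(x),\qquad|\Lambda_j\omega^R|+|\Lambda_j\omega^X|\le Cc_j. \tag{7}
$$

The constants do not depend on $\nu$, $\mu$, $\ell$, or the envelope. The idea of the proof is to undo the sampling. We write $\omega^R=\Pi\Theta$ for a field $\Theta$ on the full lattice and show that each shell of $\Theta$ stays confined near the particle. It follows that $\Theta$ nearly solves the Navier–Stokes equation, and it can then be compared with $\omega^X$.

Below, $\lesssim$ hides constants independent of $m,j,\ell,\nu,\mu$ and the envelope. A *$j$-block* is a function whose wave numbers lie within fixed factors of $2^j$. Define
$$
N_j(g)=2^j\|\rho_j^\sigma g\|_2,\qquad N(g)=\sup_j\frac{N_j(\Lambda_jg)}{c_j},\qquad[g]_p=\sup_j\frac{\|\rho_j^p\Lambda_jg\|_\infty}{c_j}.
$$
The weights satisfy
$$
|\nabla\rho_j|\lesssim2^j,\qquad|\nabla^2\rho_j|\lesssim4^j/\rho_j,\qquad\rho_j(x)\lesssim\rho_j(y)(1+2^j|x-y|). \tag{8}
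$$
A smooth multiplier at scale $2^j$ has a kernel bounded by $C_n4^j(1+2^j|x|)^{-n}$ for every $n$. Together with Eq. (8), this gives the following standard facts [12].

- Such multipliers are bounded in $L^2$ and $L^\infty$ with any fixed power of $\rho_j$ as a weight.
- On $j$-blocks, $\nabla$ costs $2^j$, $\nabla^{-2}$ gains $4^{-j}$, and $\|\rho_j^\sigma g\|_\infty\lesssim N_j(g)$.
- If $|\nabla w|\lesssim2^j\rho_j^{p-1}$, the commutator of such a multiplier with $w$ obeys the same norm bounds as multiplication by $\rho_j^{p-1}$.

We also use $2^j\|\rho_j^{-2}\|_2+4^j\|\rho_j^{-3}\|_1\lesssim1$ and $\|\nabla u[g]\|_\infty\lesssim\sum_j\|\Lambda_jg\|_\infty\le[g]_0$.

Since $|1-b_j|\lesssim\min(1,2^j|x|/M)$, and since Poisson summation gives rapid decay of $b_j$ for $2^j|x|>M$, we have
$$
|1-\chi_j|\lesssim(\rho_j/M)^q\ \ (0\le q\le\sigma),\qquad|\chi_j|\lesssim\Big(\frac M{M+\rho_j}\Big)^n,\qquad|\nabla\chi_j|\lesssim\frac{2^j}{\rho_j}. \tag{9}
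$$
These bounds hold for all $j$, because $2^j\ell<2M$ for $j\le J$ and $\rho_j\ge M$ for $j>J$. Applied with $m$ in place of $M$, they give
$$
N(W_mg)\lesssim m^{\sigma+1}[g]_0,\qquad[W_mg]_0\lesssim[g]_0,\qquad[g-W_mg]_{-1}\lesssim[g]_0/m. \tag{10}
$$
They also give, for the adjoint $W^*$ and any $j$-block $g$,
$$
\|(1-W^*)g\|_\infty\lesssim M^{-q}\|\rho_j^qg\|_\infty\qquad(0\le q\le\sigma). \tag{11}
$$

Three lemmas are needed. The first controls the defect $D=W\Pi-1$ in terms of $\eta=M^{3-\sigma}=m^{-\sigma-2}$.

**Lemma 1.** *Let $g$ be a $j$-block with spectrum in $\mathcal D$. For $n\ge0$ and $i=j+O(1)$,*
$$
|(\Pi-1)g|\lesssim h^\sigma N_j(g)+(h\rho_j)^n\|g\|_\infty, \tag{12}
$$
$$
|\chi_i(\Pi-1)g|\lesssim N_j(g)\,(M+\rho_j)^{-\sigma-3}. \tag{13}
$$
*Moreover, $Dg$ is a $j$-block with*
$$
N_j(Dg)\lesssim N_j(g),\qquad|Dg|\lesssim\eta\,N_j(g)\,\rho_j^{-3}. \tag{14}
$$

*Proof.* By Eq. (2), $\Pi g(x)=\sum_l\sum_z\Lambda_lg(x+2\pi z/q_l)$, where $z\in(\mathbb Z/q_l\mathbb Z)^2$ and $l=j+O(1)$. If $q_l>1$, the translates of $x$ form a grid of spacing $2\pi2^{-l}/h$. Since $|\Lambda_lg|\lesssim N_j(g)\rho_j^{-\sigma}$ and $\sigma>2$, all grid points except the one nearest the origin contribute $O(h^\sigma N_j(g))$ in total. The nearest point is $x$ itself unless $h\rho_j(x)\gtrsim1$. This proves Eq. (12).

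Multiplying by the decay bound in Eq. (9) gives Eq. (13) with the extra factor $M^{\sigma+3}[h^\sigma+(hM)^n]$. This factor is at most $2$ for large $n$, because $hM\le M^{-3/\sigma}$. Finally, write $Dg=W(\Pi-1)g+(W-1)g$. Equation (14) follows from Eq. (13) and from Eq. (9) with $q=0$ and $q=\sigma-3$. ∎

**Lemma 2.** *Let $R_j=\Lambda_j(v[a]\cdot\nabla g)-v[a]\cdot\nabla\Lambda_jg$. Then*
$$
\|R_j\|_\infty\lesssim\|\nabla u[a]\|_\infty\sum_i2^{-|i-j|}\|\Lambda_ig\|_\infty, \tag{15}
$$
$$
N_j(R_j)\lesssim c_j\big([a]_0N(g)+N(a)[g]_0\big), \tag{16}
$$
$$
|R_j|\lesssim c_j\rho_j\,[a]_0[g]_{-1},\qquad\big[v[a]\cdot\nabla g\big]_{-1}\lesssim[a]_{-1}[g]_0. \tag{17}
$$

*Proof.* Write $u=u[a]$, $g^i=\Lambda_ig$, and $u^i=\sum_{|l-i|\le2}\Lambda_lu$. The triad condition gives
$$
R_j=\sum_{i\le j-4}\Lambda_j(u^j\cdot\nabla g^i)+\sum_{|i-j|\le3}[\Lambda_j,u\cdot\nabla]g^i+\sum_{i\ge j+4}\Lambda_j\nabla\cdot(u^ig^i).
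$$
If $\mathcal K_j$ is the kernel of $\Lambda_j$, a term in the middle sum equals $\langle\nabla\mathcal K_j(x-y)\cdot(u(y)-u(x))g^i(y)\rangle_y$. It is therefore bounded by $\|\nabla u\|_\infty$ times the corresponding weighted norm of $g^i$.

Equation (15) now follows from $2^i\|u^i\|_\infty\lesssim\|\nabla u\|_\infty$. For Eq. (16), put the weight on $u^j$ in the first sum. In the last sum put it on $g^i$, using $\rho_j\le\rho_i$. The resulting bounds are $c_jN(a)[g]_0\sum_{i\le j}2^{i-j}c_i$ and $[a]_0N(g)\sum_{i\ge j}4^{j-i}c_i^2$.

For the first part of Eq. (17), use $\rho_i\le\rho_j$ in the first sum. In the last sum use $\rho_i\le2^{i-j}\rho_j$ and $\sum_{i\ge j}c_i^2\le c_j$.

For the second part, note that
$$
|v[a](x)|\lesssim[a]_{-1}\sum_lc_l\rho_l(x)\min(|x|,2^{-l})\lesssim[a]_{-1}(|x|+\ell).
$$
The terms $\Lambda_j(v[a]\cdot\nabla g^i)$ with $i\le j+3$ thus sum to at most a constant times
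$$[a]_{-1}[g]_0\,2^{-j}\rho_j\sum_{i\le j+3}2^ic_i\lesssim[a]_{-1}[g]_0\,c_j\rho_j,$$
since $\gamma<1$. The terms with $i\ge j+4$ are treated as in the first part. ∎

**Lemma 3.** *Suppose $(\partial_t+v[a]\cdot\nabla-\nu\nabla^2+\mu)\theta=F$ on an interval $[0,t_*]\subset[0,T]$, with $[\theta(0)]_0\lesssim1$, $[F]_0\lesssim1$, and $[a-\theta]_0\le1$. Then $[\theta]_0\le B$, where $B$ depends only on $T$ and the implied constants.*

*Proof.* This is the argument of Ref. [15]. Let $L(t)=\int_0^t\|\nabla u[a]\|_\infty$. Apply the maximum principle to each $\Lambda_j\theta$ and use Eq. (15). Gronwall's inequality gives $[\theta]_0\lesssim(1+t)e^{CL}$.

To bound $L$, consider the unforced linear equation with an $i$-block $\theta^i$ as data. The same estimate with weights $2^{-|i-j|/2}$, together with the maximum principle for the whole solution, bounds its $j$th shell by
$$C\|\theta^i\|_\infty\min(1,e^{CL}2^{-|i-j|/2}).$$
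The sum over $j$ is $O((1+L)\|\theta^i\|_\infty)$. By linearity and Duhamel's formula, $\sum_j\|\Lambda_j\theta\|_\infty\lesssim(1+L)(1+t)$. Hence $\dot L\lesssim(1+L)(1+t)$, which bounds $L$ on $[0,t_*]$. ∎

*Proof of the theorem.* Lemma 3 gives $[\omega^X]_0\le B$. To construct $\Theta$, put
$$\tilde\omega=W\omega^R,\qquad\xi=\nabla^2W\psi^R,\qquad\tilde v=v[\xi].$$
The flatness of the windows at the origin implies $U=u[\xi](0)$. Define
$$
G=\nabla-W^*\nabla W\Pi=(1-W^*)\nabla-W^*\nabla D,\qquad G_j=\tfrac12(\Lambda_jG+G\Lambda_j),
$$
so that $s_j(a,\Pi g)=\langle a\,G_jg\rangle$. Since $\sum_js_j=s$ on $\mathcal V$, Eq. (5) gives
$$
\begin{aligned}
(a,U\cdot\nabla\omega^R)_\Delta-\mathcal T(a,\psi^R,\omega^R)={}&-\langle Wa\;\tilde v\cdot\nabla\tilde\omega\rangle+\sum_j\big[U-U_j(\psi^R)\big]\cdot s_j(a,\omega^R)\\
&+\sum_j\big[U_j(\omega^R)\cdot s_j(a,\psi^R)+U_j(a)\cdot s_j(\psi^R,\omega^R)\big].
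\end{aligned}
$$
Accordingly, let $\Theta$ solve
$$
(\partial_t-\nu\nabla^2+\mu)\Theta=-W^*(\tilde v\cdot\nabla\tilde\omega)+\Xi_1+\Xi_2+f^R,\qquad\Theta(0)=W_m\omega_0, \tag{18}
$$
where, with $\delta=\sum_ke_k$,
$$
\Xi_1=\sum_j\big\{[U-U_j(\psi^R)]\cdot G_j\Theta+U_j(\omega^R)\cdot G_j\nabla^{-2}\Theta\big\},
$$
$$
\Xi_2=-\sum_js_j(\psi^R,\omega^R)\cdot\nabla^\perp\Lambda_{\le\min(j,J)}\delta.
$$
For $m$ large, the data and the force have spectrum in $\mathcal D$. With $\omega^R$ given, Eq. (18) is then a linear ordinary differential equation for a field with spectrum in $\mathcal D$. Applying $\Pi$ to it gives a linear equation that $\omega^R$ also satisfies. Hence $\Pi\Theta=\omega^R$.

Write $N=N(\Theta)$. Suppose that on $[0,t_*]$
$$
[\Theta]_0\le2B,\qquad\eta N\le1, \tag{19}
$$
where $B$ is the constant of Lemma 3 for data and force bounded as in Eq. (10), with one added to the bound on the force. Both inequalities are strict at $t=0$ for large $m$. Constants may now depend on $T$. Since $\tilde\omega-\Theta=D\Theta$ and $\xi-\Theta=\nabla^2D\nabla^{-2}\Theta$, Lemma 1 gives
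$$
[\tilde\omega-\Theta]_3+[\xi-\Theta]_3\lesssim\eta N,\qquad[\tilde\omega]_0+[\xi]_0\lesssim1,\qquad N(\tilde\omega)+N(\xi)\lesssim N. \tag{20}
$$
In particular $|\tilde v|\lesssim|x|$. This is the point of the moving frame. With Eq. (16), it yields
$$
2^j\|\rho_j^{\sigma-1}\Lambda_j(\tilde v\cdot\nabla\tilde\omega)\|_2\lesssim c_jN. \tag{21}
$$

*First, the terms added to secure conservation are harmless.* We claim that
$$
N(\Xi_1)+N(\Xi_2)\lesssim N,\qquad[\Xi_1]_0+[\Xi_2]_0\lesssim\eta N. \tag{22}
$$
For $i\le J$, the gradients of $\Lambda_i\omega^R$ and $\chi_i\Lambda_i\omega^R$ agree at the origin. The latter function is an $i$-block of size $O(c_i)$ by Eq. (13). The same holds for $\psi^R$, with an extra factor $4^{-i}$. Therefore
$$|U-U_j(\psi^R)|\lesssim2^{-j},\qquad|U_j(\omega^R)|\lesssim2^j.$$
By Eqs. (11) and (14), $G_j\Theta$ is a $j$-block with $N_j(G_j\Theta)\lesssim2^jc_jN$ and $\|G_j\Theta\|_\infty\lesssim2^jc_j\eta N$. For $G_j\nabla^{-2}\Theta$ both bounds gain $4^{-j}$. This proves the claim for $\Xi_1$.

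In $s_j(\psi^R,\omega^R)$, the terms involving $(\cdot,\cdot)_\Delta$ vanish by the symmetry $K\to-K$. In the remaining terms substitute $W\Pi=1+D$. The terms without $D$ vanish by the same symmetry. Each other term is the mean of a product of two $j$-blocks, and the derivatives supply a factor $2^{-j}$. Apart from this factor, a block containing $D$ is $O(c_j\eta N\rho_j^{-3})$, and the other block is $O(c_j\min(1,N\rho_j^{-\sigma}))$. Thus
$$
|s_j(\psi^R,\omega^R)|\lesssim8^{-j}c_j^2\,\eta N\,\min\{1,N(1+2^j\ell)^{-\sigma}\}.
$$
Only $j\ge i-1$ contributes to $\Lambda_i\Xi_2$, and each such term multiplies a kernel bounded by $C_n8^i(1+2^i|x|)^{-n}$. Since $\rho_i\lesssim(1+2^i\ell)(1+2^i|x|)$, we obtain $[\Xi_2]_0\lesssim\eta N$ and $N(\Xi_2)\lesssim\eta N^2\le N$.

*Second, the shells remain confined.* Let $H_j=\Lambda_j\rho_j^{2\sigma}\Lambda_j$ and $\tau_j=2^{-j}c_jN$. Pair Eq. (18) with $H_j\Theta$. Viscosity contributes at most
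$$\tfrac\nu2\langle(\Lambda_j\Theta)^2\nabla^2\rho_j^{2\sigma}\rangle\lesssim\nu\ell^{-2}\tau_j^2\le\tau_j^2.$$
Friction has the favorable sign, and $\Xi_1+\Xi_2$ contributes $O(\tau_j^2)$ by Eq. (22). For the advection term, write
$$
WH_j\Theta=H_j\tilde\omega+y_j,\qquad y_j=[W,H_j]\Theta-H_jW(\Pi-1)\Theta.
$$
The main part is
$$
\langle\tilde v\cdot\nabla\tilde\omega\;H_j\tilde\omega\rangle=-\tfrac12\langle(\Lambda_j\tilde\omega)^2\,\tilde v\cdot\nabla\rho_j^{2\sigma}\rangle+\langle R_j\,\rho_j^{2\sigma}\Lambda_j\tilde\omega\rangle,
$$
with $R_j$ formed from $\xi$ and $\tilde\omega$. It is $O(\tau_j^2)$ by Eqs. (8), (16), and (20).

The remainder $y_j$ is a $j$-block with $\|\rho_j^{1-\sigma}y_j\|_2\lesssim\tau_j$. For its second term, this follows from Eq. (13). For its first term, only $i=j+O(1)$ contributes to $\sum_i[\chi_i\Lambda_i,H_j]$. With $w=\rho_j^{2\sigma}$,
$$
[\chi_i\Lambda_i,H_j]=\chi_i\Lambda_j[\Lambda_i,w]\Lambda_j+[\chi_i,\Lambda_j]w\Lambda_j\Lambda_i+\Lambda_jw[\chi_i,\Lambda_j]\Lambda_i,
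$$
and each commutator gains a factor $\rho_j^{-1}$ by Eqs. (8) and (9). Equation (21) then gives $|\langle y_j\,\tilde v\cdot\nabla\tilde\omega\rangle|\lesssim\tau_j^2$.

The data and the force obey Eq. (10). Integrating in time and taking the supremum over $j$, we find $N^2\lesssim m^{2\sigma+2}+\int_0^tN^2$. Hence
$$
N\lesssim m^{\sigma+1},\qquad\eta N\lesssim1/m. \tag{23}
$$

*Third, $\Theta$ nearly solves the Navier–Stokes equation.* Equation (18) can be written
$$
(\partial_t+\tilde v\cdot\nabla-\nu\nabla^2+\mu)\Theta=f^R+\mathcal R,
$$
$$
\mathcal R=-\tilde v\cdot\nabla D\Theta+(1-W^*)(\tilde v\cdot\nabla\tilde\omega)+\Xi_1+\Xi_2.
$$
By Eq. (15) and $|\tilde v|\lesssim|x|$, the first term of $\mathcal R$ has $[\,\cdot\,]_0\lesssim[D\Theta]_1\lesssim\eta N$. Equation (21) implies $[\tilde v\cdot\nabla\tilde\omega]_{\sigma-1}\lesssim N$, so Eq. (11) bounds the second term by $M^{1-\sigma}N$. With Eqs. (20), (22), and (23), we obtain
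$$
[\mathcal R]_0+[\xi-\Theta]_0\lesssim1/m. \tag{24}
$$
For large $m$, Lemma 3 now gives $[\Theta]_0\le B$, while Eq. (23) gives $\eta N\le\frac12$. By continuity, Eq. (19) holds on all of $[0,T]$.

*Finally, we compare $\Theta$ with the exact solution.* The difference $\zeta=\Theta-\omega^X$ satisfies
$$
(\partial_t+v[\omega^X]\cdot\nabla-\nu\nabla^2+\mu)\zeta=-v[\xi-\omega^X]\cdot\nabla\Theta+\mathcal R+f^R-f(X+\cdot).
$$
By Eqs. (10), (17), and (24), the right side has $[\,\cdot\,]_{-1}\lesssim[\zeta]_{-1}+|X-Y|+1/m$.

Apply $\Lambda_j$ and divide by $\rho_j$. The commutator is controlled by Eq. (17). The division adds a drift $-2\nu\nabla\rho_j/\rho_j$, which does not affect the maximum principle. It also adds a zeroth-order coefficient $(\nu\nabla^2\rho_j-v[\omega^X]\cdot\nabla\rho_j)/\rho_j$, which is bounded by Eq. (8) and $\nu\le\ell^2$. In addition,
$$
|\dot X-\dot Y|=|u[\omega^X-\xi](0)|\lesssim[\zeta]_{-1}+1/m,\qquad[\zeta(0)]_{-1}\lesssim1/m.
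$$
The maximum principle and Gronwall's inequality give $[\zeta]_{-1}+|X-Y|\lesssim1/m$.

It remains to restore the sampling. Equation (12), with $n=1$ and with $n=0$, gives
$$[\omega^R-\Theta]_{-1}\lesssim h^\sigma N+h\lesssim1/m,\qquad[\omega^R]_0\lesssim1.$$
This proves Eq. (7). ∎

The special weights (2) serve only to make the reduction economical. Consider any inversion-symmetric partition of $\mathcal D$ into bins, such as a logarithmic polar one. Let $\Delta_K$ count the wave vectors $k$ in the bin represented by its member $K=K(k)$, and suppose $|k-K|\le h|K|$. Then
$$
(\Pi-1)g(x)=\sum_{k\in\mathcal D}\big\langle g(y)\,[e_{K(k)}(x-y)-e_k(x-y)]\big\rangle_y.
$$
For a $j$-block, only $O(4^j)$ terms are nonzero, and each is $O(h\rho_j(x)\|\rho_jg\|_1)$. Hence $|(\Pi-1)g|\lesssim h\rho_jN_j(g)$. This implies Eq. (13) when $h\le M^{-\sigma-4}$, and it also gives $[\omega^R-\Theta]_{-1}\lesssim hN\lesssim1/m$. The proof uses no other estimate on $\Pi$ to reach the first inequality in Eq. (7). Taking $\sigma=8$, that inequality holds for *every* such partition with $h\le\varepsilon^{24}$.

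When $\nu=\mu=0$ and $f=0$, Eq. (6) obeys a Liouville theorem. In an orthonormal basis of $\mathcal V$ made of sines and cosines, the triad term for each coordinate does not contain that coordinate, because $\mathcal T$ is totally antisymmetric. The frame term rotates $\Omega_K$ at the rate $K\cdot U$. This rate is independent of $\Omega_{\pm K}$, since the velocity of a mode is perpendicular to its wave vector. Both terms are thus divergence free.

The Gaussian measure proportional to $e^{-\beta E-\beta'Z}$ is therefore invariant whenever it is normalizable. Denoting ensemble averages by a bar, it gives
$$
\overline{\omega^R(x)\,\omega^R(0)}=\sum_K\frac{\Delta_K\,e^{iK\cdot x}}{\beta'+\beta/|K|^2}. \tag{25}
$$
Each node carries exactly the variance of $\Delta_K$ modes in Kraichnan's equilibrium [19], however nonuniform the weights. No rescaling of time is needed because statistics are read from the field $\omega^R$, whose variance per represented mode is $\Delta_K\overline{|\Omega_K|^2}$ rather than $\overline{|\Omega_K|^2}$. The theorem uses this same field far from equilibrium.

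We now return to the weights (2) and derive the statistical consequences of Eq. (7). Take a homogeneous ensemble whose members share an envelope, and let $t\le T$. For any shells with $2^{j_1},\dots,2^{j_n}\le1/\ell$, the weights $\rho_{j_i}(0)$ are bounded. Since $\omega^X$ and $\omega$ have the same law,
$$
\Bigg|\,\overline{\prod_{i=1}^n\Lambda_{j_i}\omega^R(0)}-\overline{\prod_{i=1}^n\Lambda_{j_i}\omega(0)}\,\Bigg|\le C_n\,\varepsilon\prod_{i=1}^nc_{j_i}. \tag{26}
$$
The case $n=2$ gives the shell enstrophy spectrum, and $n=3$ gives triplet correlations between shells. The error is proportional to the envelope of the shells involved, even at the viscous scale.

Structure functions follow by summing over shells. Let $\ell\le r=|x|\le1$, and let $\Gamma(r)=\sum_{2^jr\le1}c_j$ be the strain bound for eddies larger than $r$. The exact and reduced velocity increments are both $O(r\Gamma(r))$. By Eq. (7), they differ by at most
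$$
C\sum_jc_j\min(r,2^{-j})\min\{1,\varepsilon(1+2^jr)\}\lesssim\varepsilon\log(1/\varepsilon)\,r\Gamma(r).
$$
The velocity structure functions $S_n=\overline{|u(x)-u(0)|^n}$ of every order $n\ge1$ therefore satisfy
$$
|S_n^R-S_n|\le C_n\,\varepsilon\log(1/\varepsilon)\,[r\Gamma(r)]^n. \tag{27}
$$
For vorticity increments, $\min(r,2^{-j})$ is replaced by $\min(2^jr,1)$. If $c_j=c\,2^{-\alpha j}$ with $0<\alpha<1$, the sum is $O(\varepsilon^\alpha c\,r^\alpha)$. The vorticity structure functions then have error at most $C_{n,\alpha}\,\varepsilon^\alpha(c\,r^\alpha)^n$ throughout the same range.

The count (3) is nearly optimal for an estimate of the form (7). Suppose a method encodes all data with $[\omega_0]_0\le1$ continuously in $n$ real numbers, and reconstructs them with error at most $\varepsilon$ in $[\,\cdot\,]_{-1}$. Then
$$n\gtrsim\varepsilon^{-2}\log(\varepsilon/\ell)$$
for small $\varepsilon$ and $\ell\le\varepsilon/32$.

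To see this, we follow the argument of Ref. [20]. Consider
$$g=\sum_{j,y}g_{jy}\,c_j4^{-j}\mathcal K_j(\cdot-y),$$
where $j$ is a multiple of $4$ with $1/\varepsilon\le2^j\le1/\ell$, and $y$ runs over a grid of spacing $a_12^{-j}$ in the disc $|y|\le a_22^{-j}/\varepsilon$. Decay of the kernel gives $[g]_0\lesssim\max|g_{jy}|$. If $a_1$ is large, the diagonal term dominates $\Lambda_jg(y)$ at the largest coefficient, so
$$[g]_{-1}\gtrsim\frac{\max|g_{jy}|}{1+a_2/\varepsilon}.$$
For small $a_2$ and $\varepsilon$, we thus have $[g]_{-1}>\varepsilon[g]_0$ for all nonzero $g$ in a space of dimension $\gtrsim\varepsilon^{-2}\log(\varepsilon/\ell)$. If $n$ is smaller than this dimension, the Borsuk–Ulam theorem gives a $g$ with $[g]_0=1$ for which $g$ and $-g$ have the same code. One of the two is then reconstructed with error greater than $\varepsilon$.

In summary, a logarithmically spaced Fourier model can conserve energy and enstrophy, possess the correct absolute equilibrium, and reproduce Navier–Stokes statistics at every scale down to the viscous length. It needs $O(\varepsilon^{-2-\kappa}\log{\rm Re})$ modes, whereas a full grid needs of order ${\rm Re}$ modes to reach that length. The convergence anticipated in Ref. [1] thus becomes a theorem, with a rate, once the bin-averaged couplings are replaced by Eq. (5) and the model follows a fluid particle.

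The result has definite limits. It concerns ensemble averages over a fixed time, and its constants grow rapidly with that time, so it does not justify infinite time averages at fixed resolution. Errors are measured against an envelope of maximum amplitudes, which may exceed typical ones. For a spectrum steeper than $k^{-3}$ the unit of time is independent of ${\rm Re}$, but for a pure $k^{-3}$ range it shrinks like a power of $1/\log{\rm Re}$. We have counted modes rather than arithmetic operations, and we report no numerical tests. A comparable theorem for long-time averages remains open.

---

[1] J. C. Bowman, B. A. Shadwick, and P. J. Morrison, Phys. Rev. Lett. **83**, 5491 (1999).

[2] S. Grossmann, D. Lohse, and A. Reeh, Phys. Rev. Lett. **77**, 5369 (1996).

[3] C. S. Campolina and A. A. Mailybaev, Nonlinearity **34**, 4684 (2021).

[4] L. Manfredini, Ö. D. Gürcan, S. S. V. Kolluru, and B. Dubrulle, arXiv:2610.41947.

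[5] C. Bardos and E. Tadmor, Numer. Math. **129**, 749 (2015).

[6] J. C. Bowman, B. A. Shadwick, and P. J. Morrison, "Numerical challenges for turbulence computation: statistical equipartition and the method of spectral reduction," in *Scientific Computing and Applications* (Nova Science, 2001).

[7] J. C. Bowman and M. Roberts, Commun. Nonlinear Sci. Numer. Simul. **17**, 2008 (2012).

[8] F. Tuteri, S. Chibbaro, and A. Alexakis, arXiv:2603.11892.

[9] V. I. Belinicher and V. S. L'vov, Sov. Phys. JETP **66**, 303 (1987).

[10] J.-P. Laval, B. Dubrulle, and S. Nazarenko, arXiv:physics/0101037.

[11] P. Stinis and A. J. Chorin, arXiv:math/0509027.

[12] H. Bahouri, J.-Y. Chemin, and R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations* (Springer, 2011).

[13] J.-M. Bony, in *Hyperbolic Equations and Related Topics* (Academic Press, 1986).

[14] T. Tao, Int. Math. Res. Not. **2001**, 299 (2001).

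[15] M. Vishik, Arch. Ration. Mech. Anal. **145**, 197 (1998); for the viscous case, T. Hmidi and S. Keraani, *ibid.* **189**, 283 (2008).

[16] J. L. Lumley, in *Mécanique de la Turbulence* (CNRS, Paris, 1962).

[17] K. Nam, E. Ott, T. M. Antonsen, and P. N. Guzdar, Phys. Rev. Lett. **84**, 5134 (2000).

[18] R. H. Kraichnan, J. Fluid Mech. **47**, 525 (1971).

[19] R. H. Kraichnan, Phys. Fluids **10**, 1417 (1967).

[20] R. A. DeVore, R. Howard, and C. Micchelli, Manuscripta Math. **63**, 469 (1989).
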